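\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\pa{\partial}

\begin{document}
\title{Small-amplitude nonlinear waves on a black hole background: a proof by one energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be continuous, with $|G(s)|\le K|s|^p$ near $s=0$, and let $g$ be a Schwarzschild or subextremal Reissner-Nordstr\"om metric. Dafermos and Rodnianski showed that, for $p>4$, spherically symmetric solutions of $\Box_g\phi=G(\phi)$ with small compactly supported data exist on the closure of the black hole exterior and decay like the inverse of advanced time. We give a short, self-contained proof, which consists in integrating one explicit identity over a characteristic rectangle. The proof applies to all $p>5/2$.
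\end{abstract}

A small solution of a nonlinear wave equation can be expected to exist globally when linear waves decay fast enough. Outside a black hole, such decay is normally assembled from several estimates, which deal in turn with the event horizon, the region of bounded radius, and null infinity. The purpose of this paper is to show that, in spherical symmetry, one estimate is enough.

We consider the equation
\begin{equation}\label{nlw}
\Box_g\phi=G(\phi)
\end{equation}
on a Reissner-Nordstr\"om spacetime with $0\le |e|<M$. We assume only that $G$ is continuous and that, for some $K,c>0$,
\begin{equation}\label{G}
|G(s)|\le K|s|^p\qquad\text{when } |s|\le c.
\end{equation}
In Minkowski space this problem goes back to John~\cite{john}, who found the critical power $1+\sqrt2$. The main theorem of Dafermos and Rodnianski~\cite{DR} concerns $p>4$ and spherically symmetric data which are compactly supported and small in $C^1\times C^0$. It asserts that the solution exists up to and including the event horizon, and that it decays uniformly like the inverse of advanced time. The support of the data may contain the bifurcation sphere. Theorem~\ref{main} below is this statement, with $p>4$ relaxed to $p>5/2$.

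The argument of~\cite{DR} takes its linear decay estimate from the proof of Price's law~\cite{price}. It then applies Duhamel's principle, with a separate analysis near the horizon. Later work obtained decay from multipliers, and without symmetry. Closest to the present paper are~\cite{BS} and~\cite{redshift}, which both use the conformal multiplier of Morawetz~\cite{mor} on Schwarzschild. Blue and Sterbenz~\cite{BS} control its error term by energy conservation and a time-weighted local decay estimate. They treat pure powers $p>3$, and their rate at the horizon is $v^{-1/2}$. In~\cite{redshift}, Dafermos and Rodnianski reach $v^{-1}$ for linear waves by means of four kinds of multiplier, a dyadic iteration for the conformal energy, and a second iteration for the red-shift. The shortest earlier route to this rate that we know is their $r^p$ method~\cite{rp}.\footnote{See~\cite{vdm} for an implementation in spherical symmetry on Reissner-Nordstr\"om.} There one first proves energy boundedness and integrated local energy decay, both non-degenerate at the horizon. One then proves two $r$-weighted estimates, and combines all four by a dyadic pigeonhole argument.

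More is known for smoother data and nonlinearities. Global existence holds for all $p>1+\sqrt2$ on Schwarzschild and slowly rotating Kerr~\cite{LMSTW} (see also~\cite{MW}), and faster pointwise rates are proven in~\cite{toh,MWY}. We do not attempt to recover these results.

The proof given here needs no preliminary boundedness or local decay theorem, and it involves no cutoff functions, dyadic iteration or Duhamel formula. In null coordinates $(u,v)$, and with $D=1-2M/r+e^2/r^2$, we multiply the equation by
\begin{equation}\label{X}
X=u^2\pa_u(r\phi)+v^2\pa_v(r\phi)+v^2\exp(-kr)\,r\left(D^{-1}\pa_u\phi-\pa_v\phi\right).
\end{equation}
The first two terms produce an error of the form $v\phi^2$, which has a bad sign only for bounded $r$. For large $k$, the last term produces a good term of the form $v^2(\pa_r\phi)^2$. A Poincar\'e inequality on each ingoing ray shows that the good term dominates once $v\ge T$, for some constant $T$. Since the background is static, we are free to start the clock at $u=v=T$. The resulting fluxes bound $v|\phi|$ everywhere, including at the horizon.

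The ingredients of \eqref{X} are known. The first two terms are those of~\cite{mor}, and the good sign of their error near the horizon and near infinity was observed in~\cite{BS,redshift}. The field $D^{-1}\pa_u$ is the red-shift field of~\cite{redshift}. Radial multipliers with decaying weights are a familiar tool for the spherically symmetric mode, see~\cite{redshift,vdm}. The idea of absorbing the conformal error with a time-weighted multiplier is in~\cite{BS}, where the weight is linear in $t$; that paper also remarks that characteristic fluxes allow smaller $p$. Our contribution is the combination \eqref{X}, in which the quadratic weight and the translation by $T$ make the estimate close in one step.

\section{The Reissner-Nordstr\"om background}\label{geom}
We recall some standard facts, for which see~\cite{HE}. Let $(\mathcal M,g)$ be the globally hyperbolic, two-ended Reissner-Nordstr\"om spacetime with $0\le|e|<M$, and let $\mathcal Q=\mathcal M/SO(3)$. In each exterior region,
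\[
g=-D\,dt^2+D^{-1}dr^2+r^2d\sigma_{\mathbb S^2},\qquad r>r_+=M+\sqrt{M^2-e^2}.
\]
A prime will denote the derivative of a function of $r$. For $r\ge r_+$ we have
\begin{equation}\label{D}
0\le D<1,\qquad D'=\frac2{r^2}\Big(M-\frac{e^2}r\Big)\ge\frac{2\sqrt{M^2-e^2}}{r^2}.
\end{equation}
Put $\kappa=D'(r_+)$, and fix a primitive $r_*$ of $1/D$. Then $r_*/r\to1$ as $r\to\infty$, and $D$ is comparable to $\exp(\kappa r_*)$ for bounded $r$. The Eddington-Finkelstein advanced time is $t+r_*$.

The Kruskal coordinates
\[
\bar u=-\exp\big(-\kappa(t-r_*)/2\big),\qquad \bar v=\exp\big(\kappa(t+r_*)/2\big)
\]
extend from one exterior to all of $\mathcal Q$. Their range is $\mathbb R^2$ if $e\ne0$, and the part of the plane where $\bar u\bar v$ is less than a positive constant if $e=0$. The metric is $-\Omega^2d\bar u\,d\bar v+r^2d\sigma_{\mathbb S^2}$, where $\Omega$ and $r$ are smooth positive functions of $\bar u\bar v$. The closures of the two domains of outer communications are
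\[
\mathcal X_A=\{\bar u\le0\le\bar v\},\qquad \mathcal X_B=\{\bar v\le0\le\bar u\}.
\]
The isometry $(\bar u,\bar v)\mapsto(\bar v,\bar u)$ exchanges them, and the isometry $(\bar u,\bar v)\mapsto(-\bar v,-\bar u)$ reverses $t$ in each.

Let $\Sigma$ be a smooth, spacelike, spherically symmetric Cauchy surface. Its projection $\mathcal S\subset\mathcal Q$ meets each coordinate line exactly once, so it is the graph of a decreasing diffeomorphism of $\mathbb R$. Thus $\bar u\bar v\to-\infty$ and $r\to\infty$ at both ends of $\mathcal S$, and each set $\mathcal S\cap\{r\le R\}$ is compact.

\section{Local existence}\label{local}
This section is routine. We include the proofs because $G$ is merely continuous, so that uniqueness cannot be taken for granted.

For $q\in\mathcal Q$, let $\Delta(q)$ be the compact triangle enclosed by $\mathcal S$ and the two null lines through $q$. A \emph{domain} is an open set $\mathcal D\supset\mathcal S$ which contains $\Delta(q)$ whenever it contains $q$. Prescribe spherically symmetric data $\phi_0\in C^1$ and $\phi_1\in C^0$ for $\phi$ and its future unit normal derivative on $\Sigma$. For $\psi=r\phi$, the equation $\Box_g\phi=F$ reads $\pa_{\bar u}\pa_{\bar v}\psi=a\psi+bF$, with $a,b$ smooth. The Cauchy problem is therefore the Volterra equation
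\begin{equation}\label{volterra}
\psi(q)=\psi_{\rm free}(q)\pm\iint_{\Delta(q)}(a\psi+bF)\,d\bar u\,d\bar v.
\end{equation}
Here $\psi_{\rm free}\in C^1$ is d'Alembert's solution with the given data, and the sign is $+$ to the future of $\mathcal S$. By a \emph{solution} we mean a continuous solution of \eqref{volterra} on a domain. If $F$ is continuous, a solution is $C^1$ and has a continuous mixed null derivative. No further regularity will be used.

Let $\tilde G$ be the continuous function which equals $G$ on $[-c,c]$ and is constant on either side of this interval. It is bounded, and $|\tilde G(s)|\le K\min\{|s|^p,c^{p-1}|s|\}$ for all $s$. We shall work with the truncated equation
\begin{equation}\label{trunc}
\Box_g\phi=\tilde G(\phi).
\end{equation}

\begin{proposition}\label{exist}
Equation \eqref{trunc} has a solution on all of $\mathcal Q$, and every solution on a domain extends to one on $\mathcal Q$. Every solution satisfies
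\begin{equation}\label{stab}
|\phi|_{C^1(\Delta(q))}\le C_q\left(|\phi_0|_{C^1(\mathcal S\cap\Delta(q))}+|\phi_1|_{C^0(\mathcal S\cap\Delta(q))}\right),
\end{equation}
where $C_q$ is independent of the solution and of its data.
\end{proposition}
\begin{proof}
For bounded measurable $F$, Picard iteration gives a unique solution $\phi=\mathcal LF$ of \eqref{volterra}. Its Lipschitz norm on each triangle is controlled by the data and by the supremum of $|F|$ there. Hence $\phi\mapsto\mathcal L(\tilde G(\phi))$ is a continuous map of the Fr\'echet space $C^0(\mathcal Q)$ with relatively compact image. By the Schauder-Tychonoff theorem, such a map has a fixed point in every non-empty closed convex invariant set. For existence, take this set to be $C^0(\mathcal Q)$. To extend a solution $\phi$ from $\mathcal D$, take the functions which equal $\phi$ on $\mathcal D$; one of these is $\mathcal L(1_{\mathcal D}\tilde G(\phi))$.

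Since $|\tilde G(s)|\le Kc^{p-1}|s|$, Gronwall's inequality applied to \eqref{volterra} gives the $C^0$ bound in \eqref{stab}. Differentiating \eqref{volterra} gives the rest.
\end{proof}

A solution of \eqref{nlw} is \emph{maximal} if it does not extend to a larger domain.\footnote{When uniqueness holds, for instance for locally Lipschitz $G$, there is just one maximal solution, and its domain is the maximal domain of existence of~\cite{DR}.}

\begin{proposition}\label{ext}
Suppose $|\phi_0|<c$. Then \eqref{nlw} has a maximal solution. For each maximal solution $(\phi,\mathcal D)$, there is a solution $\tilde\phi$ of \eqref{trunc} on $\mathcal Q$, with the same data, such that $q\in\mathcal D$ and $\phi(q)=\tilde\phi(q)$ whenever $|\tilde\phi|<c$ on $\Delta(q)$.
\end{proposition}
\begin{proof}
For a solution $f$ of either equation, let $\mathcal D_f$ be the set of points $q$ in its domain such that $|f|<c$ on $\Delta(q)$. This is a domain on which $f$ solves both equations. Proposition~\ref{exist} and Zorn's lemma thus give a maximal solution.

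Given $(\phi,\mathcal D)$, extend $\phi|_{\mathcal D_\phi}$ to $\tilde\phi$ by Proposition~\ref{exist}. The set $\mathcal D_\phi$ is open and, by continuity, closed in the connected set $\mathcal D\cap\mathcal D_{\tilde\phi}$, so the two coincide. Hence $\phi$ and $\tilde\phi$ fit together to a solution of \eqref{nlw} on $\mathcal D\cup\mathcal D_{\tilde\phi}$. By maximality, $\mathcal D_{\tilde\phi}\subset\mathcal D$.
\end{proof}

\section{The main theorem}
\begin{theorem}\label{main}
Let $\Sigma$ be a spherically symmetric Cauchy surface in a Reissner-Nordstr\"om spacetime with $0\le|e|<M$. Let $G$ be continuous and satisfy \eqref{G} with $p>5/2$, and let $R<\infty$. There are constants $\epsilon_0,C>0$, depending only on $M,e,\Sigma,R$ and on the constants in \eqref{G}, with the following property.

Let $\phi_0\in C^1(\Sigma)$ and $\phi_1\in C^0(\Sigma)$ be spherically symmetric and supported in $\{r\le R\}$, with
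\[
|\phi_0|_{C^1}<\epsilon,\qquad|\phi_1|_{C^0}<\epsilon,\qquad \epsilon\le\epsilon_0.
\]
Then every maximal solution $(\phi,\mathcal D)$ of \eqref{nlw} has $\mathcal X_A\cup\mathcal X_B\subset\mathcal D$. On each of $\mathcal X_A$ and $\mathcal X_B$,\footnote{The right hand side of \eqref{vdecay} extends continuously to the horizons.}
\begin{equation}\label{vdecay}
|\phi|\le C\epsilon\,(\max\{t+r_*,1\})^{-1},
\end{equation}
and, for each $r_0>r_+$,
\begin{equation}\label{tdecay}
|\phi|\le C(r_0)\,\epsilon\,(1+|t|)^{-1}\qquad\text{in } r\ge r_0.
\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{main}: The bootstrap}\label{boot}
We claim that it suffices to prove \eqref{vdecay} and \eqref{tdecay} for every solution $\phi$ of \eqref{trunc} on $\mathcal Q$. Indeed, for $q\in\mathcal X_A\cup\mathcal X_B$, the triangle $\Delta(q)$ lies in $\mathcal X_A\cup\mathcal X_B\cup\Delta(0,0)$. On this set \eqref{vdecay} and \eqref{stab} give $|\phi|<c$ for small $\epsilon_0$, so Proposition~\ref{ext} applies. By symmetry, we need only consider $\mathcal X_A$.

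Choose $\Lambda>0$ so that $|\bar u|,|\bar v|<\Lambda$ on $\mathcal S\cap\{r\le R\}$. The lines $\bar u=-\Lambda$ and $\bar v=\Lambda$ divide $\mathcal X_A$ into four closed regions:
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(120,120)
\put(0,60){\line(1,1){60}}
\put(0,60){\line(1,-1){60}}
\put(60,0){\line(1,1){60}}
\put(60,120){\line(1,-1){60}}
\put(30,30){\line(1,1){60}}
\put(30,90){\line(1,-1){60}}
\put(90,60){\makebox(0,0){I}}
\put(30,60){\makebox(0,0){II}}
\put(60,90){\makebox(0,0){III}}
\put(60,30){\makebox(0,0){IV}}
\put(20,100){\makebox(0,0){$\mathcal H^+$}}
\put(20,20){\makebox(0,0){$\mathcal H^-$}}
\put(102,100){\makebox(0,0){$\mathcal I^+$}}
\put(102,20){\makebox(0,0){$\mathcal I^-$}}
\end{picture}
\end{center}
For $q$ in ${\rm I}=\{\bar u\le-\Lambda,\ \bar v\ge\Lambda\}$, the triangle $\Delta(q)$ misses the support of the data. So $\phi=0$ in I, by \eqref{stab}. The compact region ${\rm II}=[-\Lambda,0]\times[0,\Lambda]$, which contains the bifurcation sphere, is covered by finitely many triangles. So $|\phi|_{C^1({\rm II})}\le C\epsilon$. Region IV is the time reverse of ${\rm III}=\{-\Lambda\le\bar u\le0,\ \bar v\ge\Lambda\}$, on which we now concentrate.

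For a constant $T\ge1$, to be chosen later, define
\[
u=T-\kappa^{-1}\log(-\bar u/\Lambda),\qquad v=T+\kappa^{-1}\log(\bar v/\Lambda).
\]
Up to additive constants, these are $(t-r_*)/2$ and $(t+r_*)/2$. Region III, less the horizon, is $\{u,v\ge T\}$. It is important that
\[
x:=v-u=r_*-2\kappa^{-1}\log\Lambda
\]
is a function of $r$ which \emph{does not depend on $T$}. From now on, constants implicit in $\lesssim$ depend only on $M,e,\Lambda,p$, and never on $T$.

On the common boundary of II and III we have $\pa_u=-\kappa\bar u\,\pa_{\bar u}$ and $|\bar u|\lesssim D$. Our bounds in I and II therefore give, with $\delta=C\epsilon$,
\begin{equation}\label{data}
\phi=0\quad\text{for } u\le T\le v,\qquad\qquad |\pa_u\phi|\le\delta D\quad\text{for } v=T.
\end{equation}

For $u,v\ge1$, set
\[
\tau=\min\{u,v\},\qquad\rho=(r\tau v)^{1/2}.
\]
If $x\ge0$, then $v/u\le1+x\lesssim r$. If $x\le0$, then $u/v\le1+|x|$ and $D\lesssim\exp(-\kappa|x|)$. In both cases it follows that
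\begin{equation}\label{weights}
v\lesssim r\tau,\qquad v\lesssim\rho,\qquad \sqrt D\,\tau^{-m}\lesssim u^{-m}\quad\text{for each fixed } m\ge0.
\end{equation}
Everything now rests on the following linear estimate.

\begin{theorem}\label{linear}
Let $p>5/2$. There are constants $T\ge1$ and $A$, depending only on $M,e,\Lambda,p$, such that the following holds. If $F$ is continuous and $\phi$ is a solution of $\Box_g\phi=F$ satisfying \eqref{data}, then on every square $\mathcal R=\{T\le u,v\le s\}$,
\[
\max_{\mathcal R}\rho|\phi|\le A\Big(\delta+\max_{\mathcal R}\rho^p|F|\Big).
\]
\end{theorem}

Granting this, take $F=\tilde G(\phi)$. The function $B(s)=\max_{\mathcal R}\rho|\phi|$ is continuous, vanishes at $s=T$, and satisfies $B\le A(\delta+KB^p)$. Take $\epsilon_0$ so small that $K(2A\delta)^p<\delta$. Then $B$ can never reach the value $2A\delta$. By \eqref{weights}, we obtain $v|\phi|\le C\epsilon$ in III, including the horizon by continuity.

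The same argument with time reversed gives $|\phi|\le C\epsilon$ in IV. Since $t+r_*$ is bounded above in II and IV, this proves \eqref{vdecay}. For $t\ge0$ and $r\ge r_0$ we have $1+t\le C(r_0)\max\{t+r_*,1\}$, which gives \eqref{tdecay}. Time reversal gives \eqref{tdecay} for $t\le0$. It remains to prove Theorem~\ref{linear}.

\section{The linear problem}
Let $\phi$ and $F$ be as in Theorem~\ref{linear}. In the coordinates $(u,v)$, the quotient metric is $-4D\,du\,dv$ and $\pa_vr=-\pa_ur=D$. The equation is thus
\[
r\pa_u\pa_v\phi+D\pa_u\phi-D\pa_v\phi=-rDF.
\]
In terms of
\[
\psi=r\phi,\qquad \theta=r\pa_v\phi,\qquad h=rD^{-1}\pa_u\phi,\qquad V=DD'/r,
\]
it can be written in any of the three forms
\begin{equation}\label{eqs}
\pa_u\pa_v\psi=-V\psi-rDF,\quad\ \pa_vh=-D'h+\frac\theta r-rF,\quad\ \pa_u\theta=-\frac{D^2h}r-rDF.
\end{equation}

\subsection{The identity}
Let $w=v^2\exp(-kr)$, with $k\ge1$ to be chosen, and define
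\begin{align*}
P&=u^2(\pa_u\psi)^2+v^2V\psi^2+wDh^2,\\
Q&=v^2(\pa_v\psi)^2+u^2V\psi^2-w\theta^2.
\end{align*}
By the first equation of \eqref{eqs},
\begin{multline*}
\pa_v\big(u^2(\pa_u\psi)^2+v^2V\psi^2\big)+\pa_u\big(v^2(\pa_v\psi)^2+u^2V\psi^2\big)\\
=\big(2(u+v)V+(v^2-u^2)DV'\big)\psi^2-2rDF\,(u^2\pa_u\psi+v^2\pa_v\psi).
\end{multline*}
Since $\pa_vw=(2/v-kD)w$ and $\pa_uw=kDw$, the other two equations give
\begin{align*}
\pa_v(wDh^2)&=wD\Big(\Big(\frac2v-kD-D'\Big)h^2+\frac2rh\theta-2rFh\Big),\\
-\pa_u(w\theta^2)&=wD\Big(-k\theta^2+\frac{2D}rh\theta+2rF\theta\Big).
\end{align*}
Adding, we obtain
\begin{equation}\label{identity}
\pa_vP+\pa_uQ=D\big((u+v)W\phi^2-wZ\big)-2rDFX,
\end{equation}
where $X=u^2\pa_u\psi+v^2\pa_v\psi+w(h-\theta)$ is the multiplier \eqref{X}, and
\[
W=2rD'+xr^2V',\qquad Z=\Big(kD+D'-\frac2v\Big)h^2-\frac{2(1+D)}rh\theta+k\theta^2.
\]
Note that $W$ is a function of $r$ alone, independent of $T$.

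\subsection{The choice of $k$ and $T$}
Let $\gamma=\frac13\inf_{r\ge r_+}(D+D')$. This is positive, by \eqref{D} and because $D\to1$ at infinity.

\begin{lemma}\label{k}
There is a $k$, depending only on $M,e,\Lambda$, such that for $u,v\ge\max\{1,2/\gamma\}$,
\[
Z\ge\gamma h^2,\qquad Q\ge\tfrac12v^2(\pa_v\psi)^2+w\theta^2.
\]
\end{lemma}
\begin{proof}
The cross term in $Z$ is bounded in absolute value by $k\theta^2+4h^2/(kr_+^2)$. Hence $Z\ge\big(3\gamma-2/v-4/(kr_+^2)\big)h^2\ge\gamma h^2$ for large $k$.

Next, $\theta=\pa_v\psi-D\psi/r$. We have $D^2/r^2\lesssim rV$ by \eqref{D}, and $v\lesssim ru$ by \eqref{weights}. Therefore, with a constant independent of $k$,
\[
2w\theta^2\lesssim r^3\exp(-kr)\left(v^2(\pa_v\psi)^2+u^2V\psi^2\right).
\]
As $k\to\infty$, the factor $r^3\exp(-kr)$ tends to zero uniformly in $r\ge r_+$. So for large $k$ we have $2w\theta^2\le\frac12v^2(\pa_v\psi)^2+u^2V\psi^2$, which is the second inequality.
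\end{proof}

We fix this $k$. The next lemma is the central step. It says that the first term on the right of \eqref{identity} has a good sign after integration along any ingoing ray.

\begin{lemma}\label{T}
There is a $T\ge\max\{1,2/\gamma\}$, depending only on $M,e,\Lambda$, such that for all $u_1,v\ge T$,
\[
\int_T^{u_1}\big((u+v)W\phi^2-\gamma wh^2\big)D\,du\le0.
\]
\end{lemma}
\begin{proof}
As $r\to r_+$, we have $x\to-\infty$ and $V'\to\kappa^2/r_+>0$, so $W\to-\infty$. As $r\to\infty$, we have $D'\sim2Mr^{-2}$, $V'\sim-6Mr^{-4}$ and $x\sim r$, so $rW\to4M-6M=-2M$. Choose $r_+<r_1<r_2$ such that $W\le0$ for $r\le r_1$ and $W\le-M/r$ for $r\ge r_2$. For $r_1\le r\le r_2$ we have $u+v=2v-x\lesssim v$, and wherever $\phi\neq0$ we have $u+v\ge v$. Thus, for a constant $C_0>0$ independent of $T$,
\[
(u+v)W\phi^2\le
\begin{cases}
C_0v\phi^2,& r\le r_2,\\
-Mv\phi^2/r,& r\ge r_2.
\end{cases}
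\]
Define $r_3>r_2$ by $M\log(r_3/r_2)=2C_0r_2$.

Since $\phi=0$ for $u\le T$, we may integrate over the whole ray $u\le u_1$. Parametrise this ray by $r\in[\hat r,\infty)$, so that $D\,du=|dr|$ and $h=-r\,d\phi/dr$. If $\hat r\ge r_2$, the integrand is nowhere positive. Otherwise, let
\[
m=\min_{r_2\le r\le r_3}\phi^2,\qquad I=\int_{\hat r}^{r_3}\Big(\frac{d\phi}{dr}\Big)^2dr.
\]
By Cauchy-Schwarz, $\phi^2\le2m+2r_3I$ on $[\hat r,r_2]$. Consequently,
\[
\int_{\hat r}^\infty(u+v)W\phi^2\,dr\le C_0vr_2(2m+2r_3I)-Mvm\log\frac{r_3}{r_2}=2C_0r_2r_3\,vI.
\]
On the other hand,
\[
\int_{\hat r}^\infty\gamma wh^2\,dr\ge\gamma r_+^2\exp(-kr_3)\,v^2I.
\]
None of the constants depends on $T$. Since $v\ge T$, it suffices to take $T\ge2C_0r_2r_3\exp(kr_3)/(\gamma r_+^2)$.
\end{proof}

\subsection{The pointwise bound}
We fix this $T$ and a square $\mathcal R=\{T\le u,v\le s\}$. On $\mathcal R$, both $P$ and $Q$ are continuous and non-negative. Define
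\[
E=\max_{T\le v\le s}\int_T^sP\,du+\max_{T\le u\le s}\int_T^sQ\,dv.
\]

\begin{lemma}\label{point}
On $\mathcal R$ we have $\rho^2\phi^2\lesssim E$.
\end{lemma}
\begin{proof}
Consider first a point with $v\le u$. Its radius $\hat r$ is bounded, so $\rho\lesssim v$. Along the ingoing ray through the point,
\[
P\,du\ge v^2\Big(rD'\phi^2+r^2\exp(-kr)\Big(\frac{d\phi}{dr}\Big)^2\Big)|dr|.
\]
The segment $\hat r\le r\le\hat r+1$ of this ray lies in $\mathcal R$, except for a part where $\phi$ vanishes. On it, $rD'$ and $r^2\exp(-kr)$ are bounded below. The embedding $H^1\subset L^\infty$ on a unit interval gives $v^2\phi^2\lesssim E$, as required.

If $v\ge u$, we integrate along the outgoing ray from $(u,u)$, where the first case applies. By Cauchy-Schwarz and Lemma~\ref{k},
\begin{align*}
\psi^2(u,v)&\le2\psi^2(u,u)+2\Big(\frac1u-\frac1v\Big)\int_u^v\tilde v^2(\pa_v\psi)^2(u,\tilde v)\,d\tilde v\\
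&\lesssim E\Big(\frac1{u^2}+\frac x{uv}\Big)\lesssim\frac{Er}{uv}.
\end{align*}
The last step uses $v\lesssim ru$ and $x\lesssim r$. Since $\rho^2\phi^2=uv\psi^2/r$ here, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{linear}}
Integrate \eqref{identity} over the rectangles $[T,u_1]\times[T,v_1]\subset\mathcal R$. By \eqref{data}, $Q$ vanishes on $u=T$. By Lemmas~\ref{k} and~\ref{T}, the first term on the right of \eqref{identity} has non-positive integral. Hence
\begin{equation}\label{energy}
E\le2\int_T^sP(u,T)\,du+4\iint_{\mathcal R}rD|F||X|\,du\,dv.
\end{equation}

On the ray $v=T$, $u\ge T$, the radius is bounded, and \eqref{data} gives $|\psi|+|h|\lesssim\delta$ and $|\pa_u\psi|\lesssim\delta D$. So $P\lesssim\delta^2u^2D\lesssim\delta^2T^4u^{-2}$ there, by \eqref{weights}. The first term on the right of \eqref{energy} is therefore $\lesssim T^3\delta^2$.

For the second term, write $p=\frac52+2\eta$ with $\eta>0$, and let $N=\max_{\mathcal R}\rho^p|F|$. From $v\lesssim r\tau$ we get $\sqrt w\lesssim\tau$. The definition of $P$ and Lemma~\ref{k} then give
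\[
\sqrt D\,|X|\lesssim u\sqrt P+v\sqrt Q.
\]
From $v\lesssim\rho$ we get
\[
r|F|\le N\frac{\rho^{2-p}}{\tau v}\lesssim N\tau^{-1}v^{-\frac32-2\eta}.
\]
Using first $\tau\le v$ and then the last inequality of \eqref{weights}, we find
\begin{align*}
rD|F||X|&\lesssim N\sqrt D\left(u\,\tau^{-\frac32-\eta}v^{-1-\eta}\sqrt P+\tau^{-1-\eta}v^{-\frac12-\eta}\sqrt Q\right)\\
&\lesssim N\left(u^{-\frac12-\eta}v^{-1-\eta}\sqrt P+u^{-1-\eta}v^{-\frac12-\eta}\sqrt Q\right).
\end{align*}
Apply Cauchy-Schwarz in $u$ to the first summand and in $v$ to the second. Since $\eta>0$, the integral over $\mathcal R$ is $\lesssim N\sqrt E$.

Thus \eqref{energy} becomes $E\lesssim T^3\delta^2+N\sqrt E$. As $E$ is finite, Lemma~\ref{point} yields
\[
\max_{\mathcal R}\rho|\phi|\lesssim\sqrt E\lesssim T^{3/2}\delta+N.
\]
This proves Theorem~\ref{linear}, and with it Theorem~\ref{main}.\qed

\end{document}
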